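\documentclass[letterpaper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\Pr}{\mathbf{Pr}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{One Collision Suffices:\\ A Short Proof of the Derandomized Sparse\\ Johnson-Lindenstrauss Transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kane and Nelson showed in 2010 that a sparse Johnson-Lindenstrauss matrix can be drawn from a short random seed. We prove their theorem, with the better parameters of their later work, in about a page. The argument needs only the number of perfect matchings on $2p$ points, the multinomial theorem, and Markov's inequality. Its one new step is this: every term in a moment of the error is non-negative, so of all the hash collisions that a term requires, we may ignore all but one.
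\end{abstract}

\section{Introduction}\label{sec:intro}

Dimensionality reduction in $\ell_2$ rests on the following fact.

\begin{lemma}[JL Lemma \cite{JL84}]\label{lem:jl}
Given $d\ge 1$ and $0<\eps,\delta<1/2$, there is a random $k\times d$ matrix $A$ with $k=\Theta(\eps^{-2}\log(1/\delta))$ such that each unit vector $x\in\R^d$ has $\Pr[\,|\|Ax\|_2^2-1|>\eps\,]<\delta$.
\end{lemma}

An algorithm that uses $A$ would like it to have sparse columns, so that it is quick to apply, and a short description, so that it is cheap to store. Dasgupta, Kumar, and Sarl\'os \cite{DKS10} obtained the first property, and Kane and Nelson \cite{KN10} obtained both together. We give a short, self-contained proof of the main theorem of \cite{KN10}, in the stronger form below. Write $\|x\|_0$ for the number of non-zero entries of $x$, and $t(s,r,n,w)$ for the cost of $s$ evaluations of an $r$-wise independent hash function from $[n]$ to $[w]$.

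\begin{theorem}[Main Theorem]\label{thm:main}
Given $d\ge1$ and $0<\eps,\delta<1/2$, there is a family $\mathcal{A}$ of real $k\times d$ matrices, with $k=\Theta(\eps^{-2}\log(1/\delta))$, that has the following properties.
\begin{enumerate}
\item[(a)] For each $x\in\R^d$, a random $A\in\mathcal{A}$ satisfies $(1-\eps)\|x\|_2\le\|Ax\|_2\le(1+\eps)\|x\|_2$ with probability greater than $1-\delta$.
\item[(b)] A seed of $O(\log(1/\delta)\log d)$ random bits selects $A$.
\item[(c)] No column of any $A\in\mathcal{A}$ has more than $\alpha=\Theta(\eps^{-1}\log(1/\delta))$ non-zero entries.
\item[(d)] Computing $Ax$ takes time $O(\alpha\|x\|_0)$ if $A$ is stored. If only the seed is stored, it takes time
\[
O\big(\alpha\|x\|_0+t(\alpha\|x\|_0,r,d\alpha,k)+t(\alpha\|x\|_0,r,d\alpha,2)\big),\qquad r=O(\log(1/\delta)).
\]
\end{enumerate}
\end{theorem}

This implies \cite[Theorem 2]{KN10}. That statement has an extra factor of $\log(k/\delta)$ in $\alpha$, and it has $\log(k/\delta)$ in place of $\log(1/\delta)$ in the seed length and in the independence of the first hash function. The better parameters, and the matrix we use, are due to Kane and Nelson \cite{KN14}. What we contribute is the proof.

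The matrix is a stack of blocks, each of which hashes the coordinates of $x$ into $m$ buckets with random signs. Expand a moment of the error made by one block. Each term is multiplied by the probability that certain pairs of coordinates all collide, and this probability depends on the graph that the pairs form. We never look at the graph. The probability is at most that of the \emph{first} collision, which is $1/m$, and we may use this bound term by term because no term is negative. What remains does not involve hashing, and is at most a moment of a sum of random signs.

\paragraph{Implication for the streaming model.} An update to one coordinate of $x$ changes at most $\alpha$ entries of $Ax$. Thus Theorem~\ref{thm:main} also gives the streaming application of \cite{KN10}: one stores $Ax$ and the seed, and an update costs $O(\alpha)$ arithmetic operations and hash evaluations.

\section{Related Work}\label{sec:related}

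We first describe where the construction comes from, and then compare the known analyses of it.

\subsection{Works on sparse JL constructions}

Hashing into buckets with random signs goes back to the CountSketch of Charikar, Chen, and Farach-Colton \cite{CCF02}. The matrix of \cite{DKS10} makes several copies of each coordinate and hashes all the copies into one table. Kane and Nelson \cite{KN10} analyzed it under bounded independence. They applied the Hanson-Wright inequality \cite{HW71} to a random matrix, whose Frobenius and operator norms they controlled by two separate counting arguments. Sharper bounds for the same matrix appear in \cite{BOR10,FKL18}.

In \cite{KN14} Kane and Nelson gave each copy its own table. This \emph{block construction} is the one we use. Theorem~\ref{thm:main} does not prescribe a matrix, but for completeness Appendix~\ref{sec:dks} treats the matrix of \cite{DKS10} as well.

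\subsection{Works on simplifying the analysis}

The analysis in \cite{KN14} that achieves sparsity $O(\eps^{-1}\log(1/\delta))$ bounds the moments of the error in one row, by summing over multigraphs with even degrees, and then combines the rows. We keep its outline: bound the moments of one piece, combine the pieces, and apply Markov's inequality. The fact that only even monomials survive is also used there. Our pieces are blocks, and the one-collision bound replaces the sum over multigraphs.

The simplest earlier proofs that we know are the two of Cohen, Jayram, and Nelson \cite{CJN18}. One combines the Hanson-Wright inequality, a bound on an operator norm, and a bound on a random Frobenius norm that comes from moments of the binomial distribution. The other estimates the moment generating function of the error. Li \cite{Li24} follows the first route with a vector form of Hanson-Wright. Houen and Thorup \cite{HT23} use decoupling and a split into heavy and light buckets, which lets them handle tabulation hashing. These works cover some distributions that we do not. For Theorem~\ref{thm:main}, however, our proof needs no inequality for quadratic forms, no decoupling, no matrix norms, and no enumeration of graphs.

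Our remaining ingredients are classical. Lemma~\ref{lem:even} is the even-moment case of Khintchine's inequality, proved by the usual pairing argument. The blocks are combined as in the standard proof of Bernstein's inequality. To our knowledge the one-collision proof of Lemma~\ref{lem:block} is new.

\section{Conventions and Notation}\label{sec:notation}

We write $[n]=\{1,\ldots,n\}$ and take logarithms to base $2$. A random function is \emph{$r$-wise independent} if its values at any $r$ or fewer distinct points are independent and uniform. Families of matrices are indexed by seeds, and a random member is the one given by a uniform seed. In running times, $x$ and the columns of a stored matrix are lists of non-zero entries, and $Ax$ is accumulated in an array that starts at zero.

\begin{definition}
A sequence $u\in[d]^{2p}$ is \emph{even} if each value occurs in it an even number of times. For $x\in\R^d$ we put $x_u=x_{u_1}x_{u_2}\cdots x_{u_{2p}}$. If $u$ is even then $x_u\ge0$.
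\end{definition}

\section{Warmup: A single dense row}\label{sec:warmup}

For independent uniform signs $\sigma_1,\ldots,\sigma_d$, the product $\sigma_{u_1}\cdots\sigma_{u_{2p}}$ has expectation $1$ if $u$ is even and $0$ otherwise. The next lemma therefore bounds $\E[(\sum_i\sigma_ix_i)^{2p}]$, a moment of one row of a dense sign matrix applied to $x$.

\begin{lemma}\label{lem:even}
If $\|x\|_2=1$ and $p\ge1$, then $\displaystyle\sum_{u\in[d]^{2p}\text{ even}}x_u\le 2^p\,p!$.
\end{lemma}

\begin{proof}
A sequence is even exactly when the positions $1,\ldots,2p$ have a perfect matching in which matched positions hold equal values. The sequences that fit one given matching contribute $(\sum_i x_i^2)^p=1$. Counting an even sequence more than once can only increase the sum, and the number of matchings is $1\cdot3\cdots(2p-1)\le 2\cdot4\cdots(2p)=2^p\,p!$.
\end{proof}

\section{Proof of Main Theorem}\label{sec:main}

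Let $m$ be the least power of $2$ with $m\ge 8e/\eps$, and let $\ell$ be the least power of $2$ with $\ell>\log(1/\delta)$. Since $\delta<1/2$, the number $\ell$ is even. Set
\[
\alpha=m\ell=\Theta(\eps^{-1}\log(1/\delta)),\qquad k=m\alpha=\Theta(\eps^{-2}\log(1/\delta)).
\]
Take $2\ell$-wise independent functions $h:[\alpha]\times[d]\to[m]$ and $\sigma:[\alpha]\times[d]\to\{-1,1\}$, independent of each other. The matrix $A$ consists of $\alpha$ blocks of $m$ rows. Within block $b$, column $i$ has the entry $\sigma(b,i)/\sqrt{\alpha}$ in row $h(b,i)$ and is otherwise zero.

Fix a unit vector $x$. Expanding the squares, we see that block $b$ contributes $(1+Z_b)/\alpha$ to $\|Ax\|_2^2$, where
\[
Z_b=\sum_{i\ne j}\mathbf{1}[h(b,i)=h(b,j)]\,\sigma(b,i)\sigma(b,j)\,x_ix_j .
\]
So $\|Ax\|_2^2-1=Z/\alpha$ for $Z=Z_1+\cdots+Z_\alpha$. We need one fact about a block, which we prove in Section~\ref{sec:block}.

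\begin{lemma}\label{lem:block}
If $h$ and $\sigma$ are fully random, then $0\le\E[Z_b^p]\le 2^p\,p!/m$ for every integer $p\ge1$.
\end{lemma}

\begin{theorem}\label{thm:tail}
$\Pr_{h,\sigma}[\,|\|Ax\|_2^2-1|>\eps\,]<\delta$.
\end{theorem}

\begin{proof}
Each term of $Z^\ell$ depends on at most $2\ell$ values of $h$ and at most $2\ell$ values of $\sigma$. In computing $\E[Z^\ell]$ we may therefore take both functions to be fully random, which makes the $Z_b$ independent. By the multinomial theorem,
\begin{equation}\label{eq:multi}
\frac{\E[Z^\ell]}{4^\ell\,\ell!}
=\sum_{p_1+\cdots+p_\alpha=\ell}\ \prod_{b=1}^{\alpha}\frac{\E[Z_b^{p_b}]}{4^{p_b}\,p_b!}
\le\Big(1+\sum_{p\ge1}\frac{2^{-p}}{m}\Big)^{\alpha}
=\Big(1+\frac1m\Big)^{m\ell}\le e^\ell ,
\end{equation}
where the first inequality applies Lemma~\ref{lem:block} and drops the constraint on $p_1+\cdots+p_\alpha$. Hence $\E[Z^\ell]\le(4e\ell)^\ell$. As $\ell$ is even, Markov's inequality gives
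\[
\Pr[|Z|>\eps\alpha]\le\Big(\frac{4e\ell}{\eps\alpha}\Big)^\ell=\Big(\frac{4e}{\eps m}\Big)^\ell\le2^{-\ell}<\delta.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $k\ge d$, let $\mathcal{A}$ contain only the identity matrix padded with zero rows. Otherwise use the matrices above. Part (a) follows from Theorem~\ref{thm:tail} by scaling $x$, since $|y-1|\le|y^2-1|$ for $y\ge0$. Part (c) holds by construction.

For (b), embed $[\alpha]\times[d]$ in a field of size $2^w$, where $w=\lceil\log(d\alpha)\rceil$. Because $m\le\alpha\le k<d$, we have $\log m\le w=O(\log d)$. By interpolation, a uniformly random polynomial of degree less than $2\ell$ over this field is $2\ell$-wise independent. Take two such polynomials. Let $h$ be given by $\log m$ fixed bits of the value of the first, and $\sigma$ by one fixed bit of the value of the second. The seed has $4\ell w=O(\log(1/\delta)\log d)$ bits.

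For (d), each non-zero $x_i$ is added, with the appropriate sign and scale, to $\alpha$ entries of the output. If $A$ is not stored, finding these entries and signs takes $\alpha$ evaluations each of $h$ and $\sigma$. Since $m$ divides $k$, we may obtain $h$ by reducing modulo $m$ any $2\ell$-wise independent function into $[k]$. This gives the stated time with $r=2\ell$.
\end{proof}

\section{A moment bound for one block}\label{sec:block}

\begin{proof}[Proof of Lemma~\ref{lem:block}]
Expand $Z_b^p$ as a sum over the sequences $u=(i_1,j_1,\ldots,i_p,j_p)$ in which $i_a\ne j_a$ for all $a$. Averaging over $\sigma$ removes the sequences that are not even, and leaves
\[
\E[Z_b^p]=\sum_{\substack{u\text{ even}\\ i_a\ne j_a\text{ for all }a}}x_u\cdot\Pr\big[h(b,i_a)=h(b,j_a)\text{ for all }a\big].
\]
Every $x_u$ here is non-negative, and every probability is at most $\Pr[h(b,i_1)=h(b,j_1)]=1/m$. So $0\le\E[Z_b^p]\le\frac1m\sum_{u\text{ even}}x_u$, and Lemma~\ref{lem:even} finishes the proof.
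\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\begin{remark}
Ignoring the other collisions costs nothing in the dependence on $m$. For $x=(e_1+e_2)/\sqrt2$ only one collision can matter, and $\E[Z_b^p]=1/m$ for every even $p\ge 2$.
\end{remark}

\appendix
\section*{Appendix}

\section{The matrix of Dasgupta, Kumar, and Sarl\'os}\label{sec:dks}

Nothing in this appendix is needed for Theorem~\ref{thm:main}. We show that counting matchings also handles the particular matrix studied in \cite{KN10}. Two steps are borrowed: the passage to independent entries is the negative correlation argument of \cite{KN14}, and the split into new and repeated values appears in the operator norm bound of \cite{KN10}. Tight bounds for this matrix are in \cite{FKL18}.

Keep $m$, $\ell$ and $k=m^2\ell$ as in Section~\ref{sec:main}, and put $\beta=2m\ell^2=\Theta(\eps^{-1}\log^2(1/\delta))$. Let $h:[n]\to[k]$ and $\sigma:[n]\to\{-1,1\}$ be $2\ell$-wise independent, and independent of each other. Let $B$ be the $k\times n$ matrix with $B_{h(i),i}=\sigma(i)$ and all other entries zero.

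\begin{theorem}
If $\|x\|_2=1$ and $\|x\|_\infty^2\le1/\beta$, then $\Pr[\,|\|Bx\|_2^2-1|>\eps\,]<\delta$.
\end{theorem}

\begin{proof}
The error is $Y=\sum_{b=1}^kY_b$, where $Y_b=\sum_{i\ne j}(B_{b,i}x_i)(B_{b,j}x_j)$. As before, we may compute $\E[Y^\ell]$ with fully random $h$ and $\sigma$. A monomial in the variables $B_{b,i}x_i$ then has expectation zero unless all its exponents are even and it uses at most one entry from each column. Now make all entries of $B$ independent, keeping their individual distributions. The monomials just described keep their expectations, and every other monomial has non-negative expectation. So $\E[Y^\ell]$ does not decrease, and we may assume that the entries, and hence the $Y_b$, are independent.

Let $v(u)$ be the number of distinct values in $u=(i_1,j_1,\ldots,i_p,j_p)$. Then $\E[Y_b^p]$ is the sum of the non-negative weights $x_uk^{-v(u)}$ over the even $u$ with $i_a\ne j_a$ for all $a$. In particular $\E[Y_b]=0$.

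For $2\le p\le\ell$, fix a perfect matching of the positions, and assign values to its $p$ pairs one at a time. Begin with the pairs containing the first two positions, which must receive different values. At any step the new values contribute a total factor of at most $\sum_ix_i^2/k=1/k$, and the repeated values contribute at most $\ell/\beta$. The first two values are new. Summing over matchings,
\[
0\le\E[Y_b^p]\le 2^p\,p!\,k^{-2}\theta^{p-2},\qquad\text{where }\ \theta=\frac1k+\frac\ell\beta\le\frac1{m\ell}.
\]
Take $\lambda=m\ell/4$, so that $2\lambda\theta\le1/2$. The multinomial step in \eqref{eq:multi}, with $\lambda$ in place of $1/4$, gives
\[
\frac{\lambda^\ell\,\E[Y^\ell]}{\ell!}
\le\Big(1+\frac{4\lambda^2}{k^2}\sum_{p\ge2}(2\lambda\theta)^{p-2}\Big)^k
\le e^{8\lambda^2/k}\le e^{\ell}.
\]
Thus $\E[Y^\ell]\le(4e/m)^\ell$, and Markov's inequality gives $\Pr[|Y|>\eps]\le2^{-\ell}<\delta$.
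\end{proof}

For an arbitrary unit vector in $\R^d$, follow \cite{DKS10}: replace each coordinate by $\beta$ copies scaled by $\beta^{-1/2}$, and apply $B$ with $n=d\beta$. The combined matrix has at most $\beta$ non-zero entries per column, and when $k<d$ its seed again has $O(\log(1/\delta)\log d)$ bits. Since $\beta=O(\eps^{-1}\log(1/\delta)\log(k/\delta))$, this recovers the main theorem of \cite{KN10} for its original matrix too.

\end{document}
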